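# A short proof of the fundamental theorem of Laguerre hypersurface geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that, for $n\ge4$, an umbilic-free hypersurface of $\mathbb R^n$ with non-zero principal curvatures is determined up to Laguerre transformations by its Laguerre metric and its Laguerre second fundamental form. We give a short, self-contained proof. One elementary consequence of the equality of mixed partial derivatives is applied twice, first to find the linear part of the transformation and then to find its translation part. The proof uses no connection, curvature tensor, structure equations or uniqueness theorem for differential systems, and it does not assume Liouville's theorem.

## 1. The theorem

All maps are smooth, and $M$ is a connected manifold of dimension $m=n-1$. Let $x:M\to\mathbb R^n$ be an immersion with unit normal $\xi$ and shape operator $S$, so that $d\xi=-dx\circ S$. Assume that $S$ is invertible and that there are no umbilics. Let $r_1,\dots,r_m$ be the eigenvalues of $S^{-1}$, let $r$ be their mean, and put $\rho=\big(\sum_i(r_i-r)^2\big)^{1/2}>0$. The *Laguerre metric*, *shape operator* and *second fundamental form* are

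$$
g=\rho^2\,d\xi\cdot d\xi,\qquad \mathbb S=\rho^{-1}(S^{-1}-r\,\mathrm{id}),\qquad B=g(\mathbb S\,\cdot\,,\cdot).
$$

The pairs $(g,\mathbb S)$ and $(g,B)$ carry the same information. By the definitions of $r$ and $\rho$,

$$
\operatorname{tr}_gB=0,\qquad |B|_g=1. \tag{1}
$$

We use the classical Minkowski model of Laguerre geometry [2, 4]. Let $V=\mathbb R^n\times\mathbb R$, of dimension $m+2$, with the product $\langle(p,s),(q,t)\rangle=p\cdot q-st$. Contact elements $(x,\xi)\in\mathbb R^n\times S^{n-1}$ correspond bijectively to the affine null lines

$$
\ell(x,\xi)=\{(x+t\xi,\,t):t\in\mathbb R\}\subset V .
$$

A *Laguerre transformation* is an affine isometry $\Phi(z)=Az+a$, with $A\in O(V)$, acting on these lines. Its *sign* is $+1$ if $A$ preserves the two halves of the light cone, and $-1$ if it exchanges them. The appendix checks that this is the same group, with the same action, as in [6].

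**Theorem** (Li–Wang [6, Theorem 6.2]). *Let $n\ge4$. Let $x,\tilde x:M\to\mathbb R^n$ be oriented umbilic-free hypersurfaces with non-zero principal curvatures, and let $\varepsilon=\pm1$. There is a Laguerre transformation of sign $\varepsilon$ taking $(x,\xi)$ to $(\tilde x,\tilde\xi)$ if and only if*

$$
\tilde g=g\quad\text{and}\quad \tilde B=\varepsilon B .
$$

The sign is not displayed in [6], but it is needed. The transformation $(p,s)\mapsto(p,-s)$ sends $(x,\xi)$ to $(x,-\xi)$ and hence $B$ to $-B$. So the statement in [6] should be read either with transformations of sign $+1$, or with $B$ taken up to a global sign. The theorem above contains both readings.

## 2. Earlier proofs and what is new

The only earlier proof I know is that of Li and Wang [6]. Later work quotes their theorem or uses their formalism [3, 5]. Using the Laplacian of $g$, they construct a moving frame of $n+3$ vectors in $\mathbb R^{n+3}_2$. Its structure equations contain two further tensors, $\mathbb L$ and $C$. They derive the integrability conditions, and contract the Gauss and Codazzi equations to express $\mathbb L$ and $C$ through $g$ and $B$. The theorem then follows from uniqueness for the frame system and a separate result recovering the hypersurface from its position vector.

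A related known result is that isometric immersions of a connected $m$-manifold, $m\ge3$, into the light cone of $V$ are unique up to Lorentz transformations. It is due to Asperti and Dajczer [1] in the simply connected case. Liu and Yu [7, Theorem 1.1(3)] deduce the general case from Liouville's theorem on conformal maps. Quoting either result would hide most of the work, so we prove what we need in Lemma 2.

What is new here is the proof: both the rigidity of the Gauss map and the recovery of the hypersurface are reduced to Lemma 1. The tensors $\mathbb L$ and $C$ never appear, so no identities are needed to eliminate them.

Three ingredients are borrowed. The map $Z$ below is the classical Laguerre Gauss map [2, 6, 8]. The statement of Lemma 2 is the known light-cone form of Liouville's theorem (compare [10]). The use of a third orthogonal direction in its proof comes from Nevanlinna's proof of that theorem [9].

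## 3. Two lemmas

Subscripts on maps denote partial derivatives. Let $U\subset\mathbb R^m$ be open. Call $F:U\to V\setminus\{0\}$ a *cone map* if $\langle F,F\rangle=0$ and $\langle dF,dF\rangle$ is positive definite.

For a cone map, the $m+1$ vectors $F,F_1,\dots,F_m$ are linearly independent, because $F$ is null and non-zero while the $F_i$ form a basis of a positive definite subspace. All of them are orthogonal to $F$. Since $\dim V=m+2$,

$$
\{F,F_1,\dots,F_m\}^\perp=\mathbb RF. \tag{2}
$$

**Lemma 1.** *Let $F$ be a cone map, let $W:U\to V$, and let $j\ne k$. If $W_j$ and $W_k$ are everywhere orthogonal to $F,F_1,\dots,F_m$, then $W_j=W_k=0$.*

*Proof.* By (2), $W_j=\alpha F$ and $W_k=\beta F$ for smooth functions $\alpha,\beta$. The identity $W_{jk}=W_{kj}$ gives $\alpha F_k-\beta F_j\in\mathbb RF$. By linear independence, $\alpha=\beta=0$. ∎

**Lemma 2.** *Let $m\ge3$, let $U$ be a ball centred at $0$, and let $F$ be a cone map with $\langle F_i,F_j\rangle=\delta_{ij}$. Then*

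$$
F(u)=P+\sum_i u_iE_i+\tfrac12|u|^2N
$$

*for a basis $P,E_1,\dots,E_m,N$ of $V$ in which $\langle E_i,E_i\rangle=1$, $\langle P,N\rangle=-1$, and all other products vanish. In particular, the values of $F$ span $V$, and any two such maps differ by an element of $O(V)$.*

*Proof.* We have

$$
\langle F_{ij},F\rangle=-\delta_{ij},\qquad \langle F_{ij},F_l\rangle=0\qquad\text{for all } i,j,l. \tag{3}
$$

The first identity is the derivative of $\langle F_i,F\rangle=0$. The second follows from

$$
2\langle F_{ij},F_l\rangle=\partial_i\langle F_j,F_l\rangle+\partial_j\langle F_i,F_l\rangle-\partial_l\langle F_i,F_j\rangle .
$$

Given $i\neq j$, choose a third index $k$. By (3), Lemma 1 applies to $W=F_i$ and gives $F_{ij}=0$. The hypotheses are unchanged by rotating the coordinates through $45^\circ$ in the $(i,j)$-plane, so also

$$
F_{ii}-F_{jj}=(\partial_i+\partial_j)(\partial_i-\partial_j)F=0 .
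$$

Thus all the $F_{ii}$ equal a single map $N$. It is constant, since $N_j=(F_{ij})_i=0$ for any $i\ne j$. This proves the formula, with $P=F(0)$ and $E_i=F_i(0)$.

By (3), $\langle N,F\rangle=-1$ and $\langle N,F_i\rangle=0$. Differentiating the latter gives $\langle N,N\rangle=0$. The remaining products come from the hypotheses at $0$. The Gram matrix is invertible, so the vectors form a basis. They lie in the span of the values of $F$, being its value and derivatives at $0$. For two such maps, the linear map matching the two bases is an isometry and carries one map to the other. ∎

## 4. Proof of the theorem

Define $Y,Z:M\to V$ by

$$
Y=\rho\,(\xi,1),\qquad Z=(x+r\xi,\;r),
$$

so that $\ell(x,\xi)=Z+\mathbb RY$. Since $dx+r\,d\xi=-\rho\,d\xi\circ\mathbb S$, we have

$$
dY=\rho\,(d\xi,0)+d\rho\,(\xi,1),\qquad dZ=-\rho\,(d\xi\circ\mathbb S,0)+dr\,(\xi,1).
$$

The vector $(\xi,1)$ is null and orthogonal to $(d\xi,0)$. Hence

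$$
\langle Y,Y\rangle=0,\qquad\langle dZ,Y\rangle=0,\qquad\langle dY,dY\rangle=g,\qquad\langle dZ,dY\rangle=-B. \tag{4}
$$

The same identities hold for $\tilde Y,\tilde Z,\tilde g,\tilde B$.

**Sufficiency.** Suppose that $\tilde g=g$ and $\tilde B=\varepsilon B$, and put $Y'=\varepsilon\tilde Y$. Then $(Y,Z)$ and $(Y',\tilde Z)$ both satisfy (4), with the same $g$ and $B$.

*The linear part.* The Gauss map $\xi$ is a local diffeomorphism, because $S$ is invertible. Composing it with a stereographic projection gives a coordinate ball, centred at any chosen point of $M$, on which

$$
g=\varphi^2|du|^2,\qquad \varphi=\frac{2\rho}{1+|u|^2}.
$$

Since $Y$ and $Y'$ are null, the maps $Y/\varphi$ and $Y'/\varphi$ both induce the metric $g/\varphi^2=|du|^2$. By Lemma 2, $Y'=AY$ on this ball for some $A\in O(V)$.

The balls may be taken arbitrarily small, so Lemma 2 also shows that the values of $Y$ on any non-empty open set span $V$. The maps $A$ of overlapping balls therefore agree. As $M$ is connected, $Y'=AY$ on all of $M$ for a single $A$. Its sign is $\varepsilon$, because $Y$ and $\tilde Y$ both have positive last coordinate.

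*The translation part.* Put $W=\tilde Z-AZ$. By (4),

$$
\langle dW,Y'\rangle=0,\qquad \langle dW,dY'\rangle=-B+B=0 .
$$

Lemma 1, applied in any chart with $F=Y'$, gives $dW=0$. So $W$ is a constant $a$. The transformation $\Phi(z)=Az+a$ then takes $Z+\mathbb RY=\ell(x,\xi)$ to $\tilde Z+\mathbb R\tilde Y=\ell(\tilde x,\tilde\xi)$ at every point of $M$.

**Necessity.** Suppose that $\Phi(z)=Az+a$ has sign $\varepsilon$ and takes $\ell(x,\xi)$ to $\ell(\tilde x,\tilde\xi)$. Then

$$
\tilde Y=\lambda\,AY,\qquad \tilde Z=AZ+a+\mu\tilde Y
$$

for smooth functions $\lambda,\mu$ with $\varepsilon\lambda>0$. Substituting in (4) gives

$$
\tilde g=\lambda^2g,\qquad \tilde B=\lambda B-\mu\,\tilde g .
$$

Now use (1) for both hypersurfaces. Taking traces gives $\mu=0$, and taking norms then gives $|\lambda|=1$. Hence $\lambda=\varepsilon$, so $\tilde g=g$ and $\tilde B=\varepsilon B$. ∎

**Remark.** The hypothesis $n\ge4$ was used only to choose the third index in Lemma 2. That lemma fails for $n=3$, as $F=(\cos u_1,\sin u_1,\sinh u_2,\cosh u_2)$ shows.

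## Appendix. Agreement with the definitions of Li and Wang

In [6], the Laguerre group is the stabiliser in $O(n+1,2)$ of the null vector $\wp=(1,-1,0,\dots,0)\in\mathbb R^{n+3}_2$. Put $o=(\frac12,\frac12,0,\dots,0)$. Then $o$ is null, $\langle o,\wp\rangle=-1$, and $\mathbb R^{n+3}_2$ is the orthogonal sum of $\operatorname{span}(o,\wp)$ and $V$. The map

$$
\gamma(z)=o+z+\tfrac12\langle z,z\rangle\wp
$$

is a bijection from $V$ onto $\{X:\langle X,X\rangle=0,\ \langle X,\wp\rangle=-1\}$, and

$$
\langle\gamma(z),\gamma(w)\rangle=-\tfrac12\langle z-w,z-w\rangle .
$$

Each element of the stabiliser therefore induces a bijection of $V$ preserving $\langle z-w,z-w\rangle$. Such a bijection is an affine isometry, as one sees by subtracting the image of $0$ and polarising. Conversely, $z\mapsto Az+a$ is induced by the orthogonal map

$$
\wp\mapsto\wp,\qquad o\mapsto\gamma(a),\qquad v\mapsto Av+\langle Av,a\rangle\wp\quad(v\in V).
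$$

In [6], a contact element $(x,\xi)$ is represented by the projective line spanned by $\gamma_1=\gamma(x,0)$ and $\gamma_2=(\xi,1)+(x\cdot\xi)\wp$. Since $\gamma_1+t\gamma_2=\gamma(x+t\xi,t)$, the two actions on contact elements agree.

Finally, our $g$ and $\mathbb S$ are those of [6, (5.23), (6.18)], and our $B$ is given by the formula just before (6.18) there. The structure equation [6, (6.8)] gives the opposite sign convention for $B$, which does not affect the theorem.
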